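# The central limit theorem and simplicity of the Lyapunov spectrum for non-stationary random matrix products in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study products of independent, non-identically distributed real matrices whose laws range over a compact set. We prove a central limit theorem with linearly growing variance in every dimension. It holds under the non-degeneracy conditions of the non-stationary Furstenberg theorem of Gorodetski and Kleptsyn, and needs no proximality. We also prove non-stationary versions of the simplicity theorems of Guivarc'h–Raugi and Goldsheid–Margulis. This settles two problems raised by Gorodetski, Kleptsyn and Monakov. The proof adapts the martingale method without a spectral gap that Nicol, Török and Vaienti used for sequential intermittent maps.

## 1. Introduction

### Setting

Let $d\ge2$, $G=GL(d,\mathbb R)$ and $N(g)=\log\max(\|g\|,\|g^{-1}\|)$. Write $s_1(g)\ge\dots\ge s_d(g)$ for the singular values of $g$.

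Fix a weakly compact set $K$ of probability measures on $G$. Let $\theta$ be the shift on the compact space $\Omega=K^{\mathbb N}$. Given $\omega=(\mu_j)\in\Omega$, let $A_j$ be independent with laws $\mu_j$. For an integer interval $I=(i,j]$, put
$$T_I=A_j\cdots A_{i+1},\qquad T_n=T_{(0,n]}.$$

Let $S_\mu$ be the support of $\mu$. Let $\Gamma_\mu$ be the group generated by $\{g^{-1}h:g,h\in S_\mu\}$, and let $\overline\Gamma_\mu$ be its Zariski closure in $G$. We use the following conditions.

- **(SI)** Every $\Gamma_\mu$, $\mu\in K$, is strongly irreducible: it preserves no finite union of nonzero proper subspaces.
- **(U)** Every $\Gamma_\mu$ is unbounded.
- **(P)** For every $\mu\in K$, the closure of $\mathbb R\overline\Gamma_\mu$ contains a matrix of rank one.
- **(M$_p$)** $\sup_{\mu\in K}\int N^p\,d\mu<\infty$.
- **(UI)** $\sup_{\mu\in K}\int_{N>t}N^2\,d\mu\to0$ as $t\to\infty$.

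A bounded group and its Zariski closure preserve an inner product, so (P) implies (U). Also, (M$_p$) with $p>2$ implies (UI), which implies (M$_2$).

On $SL(d,\mathbb R)$, (SI) is the *spaces condition* of [GK]: no finite union of proper subspaces has a deterministic image. The *measures condition* of [GK] says that no probability measure on projective space has a deterministic image. It implies (U). On $SL(2,\mathbb R)$ it also implies (SI) and (P).

### Previous results

For identically distributed matrices, simplicity of the Lyapunov spectrum is due to Guivarc'h–Raugi [GR] and Goldsheid–Margulis [GM]. The central limit theorem (CLT) is due to Le Page [LP] and Goldsheid–Guivarc'h [GG], and to Benoist–Quint [BQ] under a second moment. The best non-stationary results that I know are the following.

- Goldsheid [Go] and Gorodetski–Kleptsyn [GK] proved exponential growth of $\|T_n\|$. The paper [GK] also proves a law of large numbers in $SL(d,\mathbb R)$, under the spaces and measures conditions and an exponential moment.
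- Gorodetski, Kleptsyn and Monakov [GKM, Theorem 1.4] proved the CLT with linear variance in $SL(2,\mathbb R)$, under the measures condition and (M$_p$) with $p>2$.
- Hafouta [H1, H2] proved Berry–Esseen and finer limit theorems in $GL(d,\mathbb R)$. He assumes uniformly bounded matrices and average contraction of projective space. He verifies contraction in particular cases, such as small perturbations of i.i.d. proximal walks.
- The papers [AFGQ, BDQ] prove gaps between singular values for deterministic sequences perturbed by sufficiently regular noise.

Remark 1.5(b) of [GKM] raises two problems: the CLT in $SL(d,\mathbb R)$ for all $d$, and simplicity of the spectrum for general sequences of distributions.

### New results

**Theorem A.** *Assume (SI) and one of the following:*

*(a) (U), and (M$_p$) for some $p>2$;*

*(b) (P) and (UI).*

*Put $\sigma_n^2=\operatorname{Var}\log\|T_n\|$. There are $c,C,n_0>0$ such that $cn\le\sigma_n^2\le Cn$ for all $n\ge n_0$ and all $\omega$. With $\Phi$ the standard normal distribution function,*
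$$\sup_{\omega}\sup_x\Big|\mathbb P\big(\log\|T_n\|\le \mathbb E\log\|T_n\|+x\sigma_n\big)-\Phi(x)\Big|\longrightarrow0 .$$
*In case (a) this quantity is $O(n^{-\kappa})$ for some $\kappa=\kappa(p)>0$. In both cases the CLT also holds for $\log\|T_nv\|$ and $\log|\langle u,T_nv\rangle|$, with the same normalization, uniformly in unit vectors $u,v$.*

**Theorem B.** *Assume (SI), (P), and (M$_p$) for some $p>1$. Put $\gamma=\log(s_1/s_2)$. There is an integer $m$ such that, for every $\omega$,*
$$\mathbb E\gamma(T_n)\ge\lfloor n/m\rfloor\quad\text{for all }n,\qquad \liminf_{n\to\infty}\frac{\gamma(T_n)}n\ge\frac1m\quad\text{a.s.}$$

**Theorem C.** *Suppose that every $\mu\in K$ is carried by $SL(d,\mathbb R)$ and has $\overline\Gamma_\mu=SL(d,\mathbb R)$.*

*(i) Under (M$_p$) with $p>1$, the conclusion of Theorem B holds for every gap $\log(s_i/s_{i+1})$.*

*(ii) Under (UI), let $\mathbf C_n$ be the covariance matrix of $\mathbf X_n=(\log s_i(T_n))_{1\le i<d}$. Then $cn\,\mathrm{Id}\le\mathbf C_n\le Cn\,\mathrm{Id}$ for $n\ge n_0$, and $\mathbf C_n^{-1/2}(\mathbf X_n-\mathbb E\mathbf X_n)$ converges in law to a standard Gaussian vector. Both statements are uniform in $\omega$.*

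Theorem A(a) extends the theorem of [GKM] to every dimension, with the same moment assumption. It covers walks that do not contract projective space, for example on $SL(2,\mathbb C)\subset SL(4,\mathbb R)$. Theorem A(b) improves [GKM] even for $d=2$. By the counterexample in [GKM], (UI) cannot be weakened to (M$_2$).

No regularity of the laws is needed. For example, Theorem C applies to $A_j=g_jB_j$, where $(g_j)$ is any bounded sequence in $SL(d,\mathbb R)$ and the $B_j$ are independent and uniform on the finite set $\{\mathrm{Id}\}\cup\{\mathrm{Id}+\varepsilon E_{rs}:r\ne s\}$. Here $E_{rs}$ are the matrix units and $\varepsilon\neq0$ is arbitrary.

### Method

Nicol, Török and Vaienti [NTV], following Gordin's method, write a non-stationary sum as a martingale plus a corrector defined by conditional expectation. Their key point is that the corrector need not be bounded. Weaker estimates suffice when they are weighed against polynomial growth of the variance. For random compositions, they obtain variance growth from repeated favourable blocks.

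We follow this scheme. Our corrector may grow like $n^\alpha$ with $\alpha<1/2$. Favourable blocks produce fluctuations of size at least $n^\beta$ for every $\beta<1/2$. The martingale decomposition then gives linear variance and the CLT.

Two further ingredients replace projective contraction and the stationary measure. A stopping argument turns mere tightness of norm cancellations into moment bounds (Section 2). Recurrence in $\Omega$ produces a semigroup, to which algebraic arguments apply (Section 3).

**Conventions.** Constants never depend on $\omega$, on the position of an interval, or on the matrices $a,b$. An estimate for $T_I$ that is uniform in $a,b$ also holds conditionally when $a,b$ are random and independent of $(A_j)_{j\in I}$. By Prokhorov's theorem $K$ is tight, so $N(T_k)$ is tight uniformly in $\omega$ for each fixed $k$.

## 2. Cancellation estimates

The first lemma is a variant of the subspace avoidance result of [GK]. The proof uses Furstenberg's argument with subspaces of maximal mass.

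**Lemma 1.** *Assume (SI). For every $\varepsilon>0$ there is $k_0$ such that, for all $k\ge k_0$ and all unit vectors $u,v$,*
$$\mathbb P\big(|\langle u,T_kv\rangle|\le \|T_kv\|/k_0\big)\le\varepsilon .$$

*Proof.* Let $\mathcal X$ be the compact set of sequences $(\mu_j,\nu_j)_{j\le0}$, where $\mu_j\in K$, the $\nu_j$ are probability measures on projective space, and $\nu_j=\mu_j*\nu_{j-1}$. It is stable under deleting the last term and reindexing. We claim that $\nu_0$ never charges a proper subspace.

Otherwise, let $r<d$ be the least dimension of a subspace charged by some $\nu_0$. By upper semicontinuity, $\nu_0(W)$ attains a maximum $q>0$ over $\mathcal X$ and all $r$-dimensional $W$. Fix an element of $\mathcal X$ attaining it, and put
$$\mathcal W_j=\{W:\dim W=r,\ \nu_j(W)=q\}.$$
Distinct $r$-dimensional subspaces have $\nu_j$-null intersection, so $|\mathcal W_j|\le1/q$.

For $W\in\mathcal W_j$ we have $q=\int\nu_{j-1}(g^{-1}W)\,d\mu_j(g)$. This forces $g^{-1}W\in\mathcal W_{j-1}$ for almost every $g$, hence for every $g\in S_{\mu_j}$. Thus
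$$1\le|\mathcal W_0|\le|\mathcal W_{-1}|\le\dots\le1/q.$$
For some $j$, therefore, $g\mathcal W_{j-1}=\mathcal W_j$ for all $g\in S_{\mu_j}$. Then $\Gamma_{\mu_j}$ preserves $\mathcal W_{j-1}$, contradicting (SI). This proves the claim.

By conditioning on the first $k-k_0$ factors, it suffices to prove the lemma for $k=k_0$. Suppose that this fails for every $k_0$. Index the counterexamples so that they end at time $0$. Take a diagonal limit of the step laws, of the laws of the successive directions, and of $u$. This gives an element of $\mathcal X$ with $\nu_0(u^\perp)\ge\varepsilon$, a contradiction. ∎

**Lemma 2.** *Assume (SI). For every $\varepsilon>0$ and every large $k$ there is $L$ with the following property. For any nonzero matrices $a,b$, with probability at least $1-\varepsilon$,*
$$N(T_k)\le L\quad\text{and}\quad\|aT_kb\|\ge e^{-L}\|a\|\|b\|.\tag{1}$$
*Moreover, for $n\ge2k$ and unit vectors $u,v$,*
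$$\mathbb P\big(|\langle u,T_nv\rangle|\ge e^{-4L}\|T_n\|\big)\ge1-2\varepsilon.\tag{2}$$

*Proof.* Top singular vectors of $a$ and $b$ give unit vectors $u,v$ with $\|agb\|\ge\|a\|\|b\||\langle u,gv\rangle|$ for all $g$. So (1) follows from Lemma 1 and tightness of $N(T_k)$.

For (2), write $T_n=g'hg$, where $g$ and $g'$ are the products of the first and last $k$ factors. Apply (1) to $h\,g\,(vv^{\top})$ and then to $(uu^\top)\,g'\,(hgvv^\top)$. With probability at least $1-2\varepsilon$ this gives $|\langle u,T_nv\rangle|\ge e^{-2L}\|h\|\ge e^{-4L}\|T_n\|$. ∎

Call a continuous function $\varphi:G\to\mathbb R$ with $\varphi(\mathrm{Id})=0$ **admissible** if it has the following two properties.

- **(A1)** $|\varphi(gb)-\varphi(b)|\le CN(g)$ for all $g,b\in G$.
- **(A2)** For every $\varepsilon>0$ and every large $k$ there is $L$ such that $\mathbb P(|\varphi(aT_kb)-\varphi(a)-\varphi(b)|>L)\le\varepsilon$ for all $a,b\in G$.

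Admissible functions form a vector space. Under (SI), this space contains $\log\|\cdot\|$ by Lemma 2. As in [GKM], we study the defect of additivity. Put
$$\Delta(a,b)=\varphi(a)+\varphi(b)-\varphi(ab),\qquad Y_I(b)=\varphi(T_Ib)-\varphi(b).$$
Split $I$ into consecutive intervals $I_1,\dots,I_q$, and put $b_0=b$ and $b_i=T_{I_i}b_{i-1}$. Then
$$Y_I(b)=\sum_{i=1}^q\varphi(T_{I_i})-\sum_{i=1}^q\Delta(T_{I_i},b_{i-1}).\tag{3}$$

**Lemma 3.** *Let $\varphi$ be admissible.*

*(i) $\tau(L):=\sup_{\omega,I,b}\mathbb P(|\Delta(T_I,b)|>L)\to0$ as $L\to\infty$.*

*(ii) Under (M$_p$) with $p\ge1$, we have $\|\Delta(T_I,b)\|_p\le C|I|^{1/p}$.*

*(iii) Under (UI), $\sup_{\omega,b,|I|\le n}\|\Delta(T_I,b)\|_2=o(\sqrt n)$.*

*Proof.* (i) Take $\varepsilon,k,L$ as in (A2). If $|I|\ge k$, write $T_I=ag$, where $g$ is the product of the first $k$ factors. Applying (A2) to $agb$ and to $ag$ gives $\mathbb P(|\Delta(T_I,b)|>2L)\le2\varepsilon$. If $|I|<k$, use $|\Delta(T_I,b)|\le CN(T_I)$ and tightness.

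(ii) and (iii). We use a stopping argument of John–Nirenberg and Hoffmann-Jørgensen type. We may take $I=(0,n]$. Put $X_j=\Delta(T_j,b)$ and $\mathcal F_j=\sigma(A_1,\dots,A_j)$. For $j\le l$,
$$X_l-X_j=\Delta(T_{(j,l]},T_jb)-\Delta(T_{(j,l]},T_j).$$
By (i), there is $L$ such that $\mathbb P(|X_l-X_j|>L\mid\mathcal F_j)\le1/4$ for all $j\le l$. Stopping at the first $l$ with $|X_l-X_j|>2L$, as in Ottaviani's inequality, gives
$$\tfrac34\,\mathbb P\Big(\max_{j\le l\le n}|X_l-X_j|>2L\,\Big|\,\mathcal F_j\Big)\le\mathbb P(|X_n-X_j|>L\mid\mathcal F_j)\le\tfrac14 .$$

Let $X^*=\max_{j\le n}|X_j|$ and $N^*=\max_{j\le n}N(A_j)$. We have $X_0=0$, and by (A1) all jumps of $X$ are at most $CN^*$. At the first time that $|X_j|>t$, we therefore have $|X_j|\le t+CN^*$. Conditioning at that time yields
$$\mathbb P(X^*-CN^*-2L>t)\le\tfrac13\mathbb P(X^*>t)\qquad(t>0).$$
Hence $\|X^*\|_p\le C\|N^*\|_p+2L+3^{-1/p}\|X^*\|_p$. The norm $\|X^*\|_p$ is finite by (A1), so
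$$\|X^*\|_p\le C(1+\|N^*\|_p).$$
Now (ii) follows from $\mathbb E(N^*)^p\le Cn$. Part (iii) follows from $\mathbb E(N^*)^2\le t^2+n\sup_\mu\int_{N>t}N^2d\mu$, valid for every $t>0$. ∎

## 3. Existence of favourable blocks

For $I=(i,j]$, let $S_I(\omega)=S_{\mu_j}\cdots S_{\mu_{i+1}}$. This set contains $T_I$ almost surely and lies in the support of its law.

Call $\varphi$ **non-degenerate** if, for every $\omega$ and every $B>0$, there are an interval $J$ and $g,g'\in S_J(\omega)$ with $\varphi(g)-\varphi(g')>B$.

**Lemma 4.** *For every $D$ there is $k$ with the following property. For every $\omega$ there are $a,b\in G$ and $\mu\in K$ such that each polynomial of degree at most $D$ vanishing on $S_{(0,k]}(\omega)$ also vanishes on $a\overline\Gamma_\mu b$.*

*Proof.* Let $k$ be the dimension of the space of polynomials of degree at most $D$ in the matrix entries. Let $\mathcal V_j$ be the subspace of those vanishing on $S_{(0,j]}$, where $S_{(0,0]}=\{\mathrm{Id}\}$.

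For $s\in S_{\mu_{j+1}}$, the map $f\mapsto f(s\,\cdot)$ injects $\mathcal V_{j+1}$ into $\mathcal V_j$. Since $\dim\mathcal V_0<k$, there is $j<k$ with $\dim\mathcal V_{j+1}=\dim\mathcal V_j$. For this $j$ all these maps are bijective. So $\mathcal V_j$ is invariant under $f\mapsto f(s^{-1}s'\,\cdot)$ for $s,s'\in S_{\mu_{j+1}}$, and hence under left translation by $\Gamma_{\mu_{j+1}}$.

Choose $a\in S_{(j,k]}$ and $b\in S_{(0,j]}$. If $f$ vanishes on $S_{(0,k]}$, then $f(a\,\cdot)\in\mathcal V_j$. Thus $f$ vanishes on $a\Gamma_{\mu_{j+1}}b$, and so on its Zariski closure. ∎

Let $(R_\mu)_{\mu\in K}$ be a family of subsets of a finite-dimensional real algebra. Call it *lower semicontinuous* if, whenever $\mu_l\to\mu$, every point of $R_\mu$ is a limit of points $x_l\in R_{\mu_l}$. The family of supports has this property, and so do the families built from it below. Define the product sets $R_I(\omega)$ in the same way as $S_I(\omega)$.

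A point $\omega$ is *recurrent* if $\theta^{n_l}\omega\to\omega$ for some sequence $n_l\to\infty$, which we call a *return sequence*. By Birkhoff's recurrence theorem, every nonempty closed subset of $\Omega$ that is mapped into itself by $\theta$ contains a recurrent point.

For recurrent $\omega$ and $k\ge0$, let $\Sigma_k$ be the set of all limits of sequences $x_l\in R_{(k,n_l]}(\omega)$, over all return sequences $(n_l)$.

**Lemma 5.** *For a lower semicontinuous family, $\Sigma_k$ is closed, $\Sigma_kR_{(0,k]}(\omega)\subset\Sigma_0$, and $\Sigma_0\Sigma_k\subset\Sigma_k$. In particular, $\Sigma_0$ is a semigroup.*

*Proof.* The first assertion follows by a diagonal argument, and the second from the definition.

For the third, let $x=\lim x_l\in\Sigma_k$ be as above. Let $y=\lim y_i\in\Sigma_0$, where $y_i\in R_{(0,m_i]}(\omega)$ and $(m_i)$ is a return sequence. For fixed $i$, lower semicontinuity gives
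$$y_{i,l}\in R_{(0,m_i]}(\theta^{n_l}\omega)=R_{(n_l,n_l+m_i]}(\omega),\qquad y_{i,l}\to y_i .$$
As $l\to\infty$, the elements $y_{i,l}x_l\in R_{(k,n_l+m_i]}(\omega)$ tend to $y_ix$, and $\theta^{n_l+m_i}\omega\to\theta^{m_i}\omega$. Taking $l=l(i)$ large enough shows that $yx\in\Sigma_k$. ∎

We apply this to functions and families of the form
$$\varphi(g)=\sum_{i\in\mathcal I}t_i\log\|\wedge^ig\|,\qquad R_\mu=\{(c_i\wedge^ig)_{i\in\mathcal I}:c_i\in\mathbb R,\ g\in S_\mu\},\tag{4}$$
where $\emptyset\ne\mathcal I\subset\{1,\dots,d-1\}$ and all $t_i\ne0$.

**Lemma 6.** *If the function $\varphi$ in (4) is degenerate, there is a recurrent $\omega$ with the following property. For every $k$ and every $(x_i)\in\Sigma_k$, the function*
$$g\mapsto\sum_it_i\log\rho(x_i\cdot\wedge^ig)$$
*is constant on the part of $S_{(0,k]}(\omega)$ where all the spectral radii $\rho(x_i\cdot\wedge^ig)$ are nonzero.*

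*Proof.* Consider the set of $\omega$ for which $\varphi$ oscillates by at most $B$ on every $S_J(\omega)$. It is nonempty for some $B$. It is mapped into itself by $\theta$, and it is closed by lower semicontinuity. Choose a recurrent $\omega$ in it.

Apply Lemma 5 to the family of pairs $\big((c_i\wedge^ig)_i,(c_i\wedge^ig')_i\big)$, where $g,g'\in S_\mu$ and both members have the *same* scalars $c_i$. Denote the resulting sets by $\Sigma_k^{(2)}$. Since the scalars cancel, every $(y,y')\in\Sigma_0^{(2)}$ with all components nonzero satisfies
$$\Big|\sum_it_i\big(\log\|y_i\|-\log\|y_i'\|\big)\Big|\le B .$$

If $x\in\Sigma_k$, then $(x,x)\in\Sigma_k^{(2)}$. So for $g,g'\in S_{(0,k]}$, all powers of $\big((x_i\cdot\wedge^ig)_i,(x_i\cdot\wedge^ig')_i\big)$ lie in $\Sigma_0^{(2)}$. Apply the inequality to the $n$th power, divide by $n$, and use Gelfand's formula. ∎

**Proposition 7.** *Assume (SI).*

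*(a) Under (U), the function $\log\|\cdot\|$ is non-degenerate.*

*(b) Under (P), the function $\gamma$ is unbounded on $\bigcup_JS_J(\omega)$ for every $\omega$.*

*Proof.* Use the family $R_\mu=\mathbb RS_\mu$. We begin with a construction valid for any recurrent $\omega$. It adapts the minimal rank argument of [GM].

The set $\Sigma_0$ is stable under scalars. It contains nonzero elements, because products can be normalized to have norm one. Choose a nonzero $\pi\in\Sigma_0$ of least rank, and let $V$ be its image. Let $\mathcal E\subset\operatorname{End}(V)$ be the closure of
$$\{x|_V:x\in\Sigma_0,\ \operatorname{im}x\subset V\}.$$
This is a closed semigroup, stable under scalars. If $y\in\mathcal E$, then $y\pi\in\Sigma_0$, so $y$ is zero or invertible.

Hence $|\det|$ is bounded away from zero on the unit sphere of $\mathcal E$, and $\{y\in\mathcal E:|\det y|=1\}$ is compact. A nonempty compact subsemigroup of $GL(V)$ is a group. Thus $V$ has a Euclidean norm $|\cdot|$ for which every element of $\mathcal E$ is a *similarity*, meaning a possibly zero multiple of an isometry.

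Take $k,a,b,\mu$ from Lemma 4 with $D=4$, and let $(n_l)$ be a return sequence. Apply Lemma 2 to a final block of $(k,n_l]$, with $\pi$ as the left factor. For large $l$ this gives $g_l\in S_{(k,n_l]}$ with $\|\pi g_l\|\ge e^{-2L}\|\pi\|\|g_l\|$. Let $x$ be a limit point of $g_l/\|g_l\|$, and put $\pi'=\pi x$. Then $\pi'\ne0$ and $\operatorname{im}\pi'\subset V$. By Lemma 5, $\pi'\in\Sigma_k$ and
$$\pi'g|_V\ \text{ is a similarity for every }g\in S_{(0,k]}.\tag{5}$$

(a) Suppose that $\log\|\cdot\|$ is degenerate, and take $\omega$ from Lemma 6. Fix $v\in V$ with $|v|=1$. By (5), $\rho(\pi'g)=|\pi'gv|$ for $g\in S_{(0,k]}$. So the quadratic polynomial $f(g)=|\pi'gv|^2$ takes values in $\{0,c\}$ on $S_{(0,k]}$, for some $c\ge0$.

Lemma 4, applied to $f(f-c)$, gives $|\pi'ahbv|^2\le c$ for all $h\in\Gamma_\mu$. Therefore
$$w\mapsto\sup_{h\in\Gamma_\mu}|\pi'ahw|$$
is finite on the span of $\Gamma_\mu bv$, which is $\mathbb R^d$. It is a nonzero $\Gamma_\mu$-invariant seminorm. Its null space is invariant, hence trivial. So $\Gamma_\mu$ preserves a norm, contradicting (U).

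(b) Suppose that the assertion fails. Then for some $B$, the set of $\omega$ with $\gamma\le B$ on every $S_J(\omega)$ is nonempty. It is closed and mapped into itself by $\theta$, so we may take $\omega$ recurrent in it. All elements of $\Sigma_0$ satisfy $s_2\ge e^{-B}s_1$, so $\dim V\ge2$.

Similarities are defined by homogeneous quadratic equations. By (5) and Lemma 4, $\pi'azb|_V$ is a similarity for every $z$ in the closure of $\mathbb R\overline\Gamma_\mu$. By (P), this closure contains a rank one matrix $uw^\top$. It then contains $h_1uw^\top h_2$ for all $h_1,h_2\in\Gamma_\mu$.

By irreducibility we can choose $h_1,h_2$ with $\pi'ah_1u\ne0$ and $w^\top h_2b|_V\ne0$. This gives a similarity of $V$ of rank one, which is impossible. ∎

## 4. Polynomial fluctuations and the proof of Theorem B

Write $Q(X,r)=\sup_x\mathbb P(x\le X\le x+r)$. We use the Kolmogorov–Rogozin inequality [Pe, Chapter III]. It states that there is an absolute constant $C_0$ such that, for independent $X_i$ and $0<r\le r'$,
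$$Q\Big(\sum_iX_i,r'\Big)\le C_0\frac{r'}r\Big(\sum_i(1-Q(X_i,r))\Big)^{-1/2}.$$

Call $(m,r)$ a **spreading pair** if $Q(Y_I(b),r)\le3/4$ for all $\omega$, all $b\in G$ and all $I$ with $|I|\ge m$.

**Proposition 8.** *Let $\varphi$ be admissible and non-degenerate, and let $0<\beta<1/2$. Then there are spreading pairs with $r/m^\beta$ arbitrarily large.*

*Proof. Step 1: for every $r>0$ there is a spreading pair $(m,r)$.* We separate favourable blocks by independent buffers, a device familiar from pivoting arguments (see [Pé]).

Take $k,L$ from (A2) with $\varepsilon=1/16$, and put $B=r+4L$. By non-degeneracy, for each $\omega$ there are $J$, $y\in\mathbb R$ and $\eta>0$ with
$$\mathbb P(\varphi(T_J)<y)>\eta,\qquad\mathbb P(\varphi(T_J)>y+B)>\eta.\tag{6}$$
For fixed $J,y,\eta$, these conditions are open in $\omega$. By compactness there are $\ell$ and $\eta>0$ such that, for every $\omega$, each interval of length $\ell$ contains an interval $J$ satisfying (6) for some $y$.

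An interval $I$ of length at least $M(\ell+2k)$ therefore contains such intervals $J_1,\dots,J_M$, each flanked by two buffers of length $k$, with all $3M$ intervals disjoint. Attach an independent uniform random variable to each $J_i$. Use it to thin the two events in (6) to events $E_i^-,E_i^+$ of probability exactly $\eta$. Let $F_i$ be the event that no $E_j^\pm$ with $j<i$ occurs.

Write $T_Ib=a_i\,g_i'\,T_{J_i}\,g_i\,b_i$, where $g_i,g_i'$ are the products over the buffers of $J_i$. Put $U_i=\varphi(a_i)+\varphi(b_i)-\varphi(b)$. Condition on everything except these two buffers. Two applications of (A2) show that, with conditional probability at least $7/8$,
$$|Y_I(b)-U_i-\varphi(T_{J_i})|\le2L.$$

The pair $(F_i,U_i)$ is independent of the block $J_i$ and its auxiliary variable. Given $U_i$, the condition $U_i+\varphi(T_{J_i})\in[x-2L,x+r+2L]$ is compatible with at most one of $E_i^-,E_i^+$. Since $\sum_i2\eta\,\mathbb P(F_i)\le1$, we obtain
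$$\mathbb P(Y_I(b)\in[x,x+r])\le(1-2\eta)^M+\sum_i\mathbb P(F_i)\Big(\eta+\frac{2\eta}8\Big)\le(1-2\eta)^M+\frac58 .$$
This is at most $3/4$ when $M$ is large.

*Step 2: amplification.* Now fix $M$ so that $\lambda:=\sqrt M/(8C_0)>M^\beta$, and fix $L$ with $\tau(L)\le1/(4M)$. Let $(m,r)$ be a spreading pair with $r\ge2ML$.

Split an interval of length at least $Mm$ into $M$ intervals of length at least $m$, and use (3). The terms $\varphi(T_{I_i})=Y_{I_i}(\mathrm{Id})$ are independent, so
$$Q\Big(\sum_i\varphi(T_{I_i}),2\lambda r\Big)\le\frac{4C_0\lambda}{\sqrt M}=\frac12 .$$
With probability at least $3/4$, the sum of the defects has modulus at most $ML$. Since $\lambda r+2ML\le2\lambda r$, the pair $(Mm,\lambda r)$ is spreading. Each iteration multiplies $r/m^\beta$ by $\lambda/M^\beta>1$. ∎

**Proof of Theorem B.** Take $\varphi=\log\|\cdot\|$. Since $\gamma(g)=2\log\|g\|-\log\|\wedge^2g\|\ge0$, we have
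$$\gamma(ab)\ge\gamma(a)+\gamma(b)-2\Delta(a,b).\tag{7}$$
Call $(m,r)$ a *gap pair* if $\mathbb P(\gamma(T_I)\ge r)\ge3/4$ for all $\omega$ and all $I$ with $|I|\ge m$.

*Step 1: for every $r$ there is a gap pair $(m,r)$.* Take $k,L$ from Lemma 2 with $\varepsilon=1/16$. On the event (1),
$$\gamma(aT_kb)\ge\gamma(a)+\gamma(b)-4L.$$
By Proposition 7(b) and compactness, there are $\ell$ and $\eta>0$ such that every interval of length $\ell$ contains an interval $J$ with $\mathbb P(\gamma(T_J)>r+8L)>\eta$.

Place $M$ such intervals with buffers inside $I$, as above. The index of the first $J_i$ with $\gamma(T_{J_i})>r+8L$ is independent of all the buffers. Applying (1) to the two buffers of this interval gives
$$\mathbb P(\gamma(T_I)\ge r)\ge\tfrac78\big(1-(1-\eta)^M\big),$$
which is at least $3/4$ for large $M$.

*Step 2: amplification.* Fix $M\ge32$ with $M/4>M^{1/p}$, and fix $L$ with $\tau(L)\le1/(8M)$. Let $(m,r)$ be a gap pair with $r\ge8L$. Split an interval $I$ of length at least $Mm$ into $M$ blocks of length at least $m$.

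By Chebyshev's inequality, with probability at least $7/8$ at least half of the blocks have $\gamma\ge r$. With probability at least $7/8$, all the defects are at most $L$. When both events occur, (7) gives $\gamma(T_I)\ge Mr/2-2ML\ge Mr/4$. So $(Mm,Mr/4)$ is a gap pair. Iterating gives gap pairs with $r/m^{1/p}$ arbitrarily large.

*Step 3: linear growth.* By Step 2 and Lemma 3(ii), we can fix $m$ such that
$$\mathbb E\big[\gamma(T_J)-2\Delta(T_J,b)\big]\ge1\qquad\text{for all }|J|=m,\ b\in G.$$
Write $n=s+qm$ with $0\le s<m$. Put $J_i=(s+(i-1)m,s+im]$ and
$$W_i=\gamma(T_{J_i})-2\Delta(T_{J_i},T_{s+(i-1)m}).$$
By (7),
$$\gamma(T_n)\ge\sum_{i\le q}W_i\ge q+\sum_{i\le q}\big(W_i-\mathbb E[W_i\mid\mathcal F_{s+(i-1)m}]\big).$$
The last sum is a martingale with differences bounded in $L^p$. It has mean zero, and it is $o(q)$ almost surely by the martingale strong law [HH, Theorem 2.18]. Applying this to each residue $s$ proves the theorem. ∎

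When $p=2$, Chebyshev's inequality for the same martingale gives constants $c,C>0$ with
$$\mathbb P(\gamma(T_n)<cn)\le C/n.\tag{8}$$

## 5. The martingale decomposition and the proof of Theorem A

Define the **corrector**
$$H_I(b)=\mathbb EY_I(b)-\mathbb E\varphi(T_I)=-\mathbb E\Delta(T_I,b).$$
It plays the role of the function $\mathbf H_n$ in [NTV]. We need only the following bound.

- **(H)** There is $\alpha\in(0,1/2)$ such that $|H_I(b)|\le C|I|^\alpha$ for all $I$ and $b$.

**Lemma 9.** *In both cases of Theorem A, the function $\log\|\cdot\|$ satisfies (H).*

*Proof.* In case (a), Lemma 3(ii) gives (H) with $\alpha=1/p$.

For case (b) we use a deterministic implication:
$$\gamma(g)\ge\Delta(a,g)+\Delta(g,b)+\log8\ \Longrightarrow\ \Delta(ag,b)\le\Delta(g,b)+\log2.\tag{9}$$
To prove it, normalize $a,g,b$ to have norm one. Choose unit vectors $x,y$ with $\|g-xy^\top\|=\delta:=e^{-\gamma(g)}$. Then
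$$\|ag\|\|gb\|\le\|ax\|\|b^\top y\|+3\delta\le\|agb\|+4\delta .$$
The hypothesis of (9) says that $8\delta\le\|ag\|\|gb\|$. Hence $\|agb\|\ge\frac12\|ag\|\|gb\|$, which is the conclusion.

Let $|I|=n$ and $m=\lceil n^{2/3}\rceil$. Write $T_I=ag$, where $g$ is the product of the first $m$ factors. By (8) and Lemma 3(ii) with $p=2$, the hypothesis of (9) fails with probability at most $C/m+Cn/m^2\le C'n/m^2$. Using Cauchy–Schwarz on the event where it fails, we get
$$0\le\mathbb E\Delta(T_I,b)\le C\sqrt m+C\sqrt n\cdot\frac{\sqrt n}m\le C'n^{1/3}.\qquad∎$$

**Proposition 10.** *Assume (UI). Let $\varphi$ be admissible and non-degenerate, and suppose that it satisfies (H). Then $cn\le\operatorname{Var}\varphi(T_n)\le Cn$ for $n\ge n_0$, and the standardized variable $\varphi(T_n)$ satisfies the CLT uniformly in $\omega$. Under (M$_p$) with $2<p\le3$, the Kolmogorov distance to $\Phi$ is $O(n^{-(p-2)^2/(8p)})$.*

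*Proof. Step 1: decomposition.* For deterministic $b$, put $Z_I(b)=Y_I(b)-\mathbb EY_I(b)$. A random argument is always substituted after this centring. If $J$ immediately follows $I$, then $Y_{I\cup J}(b)=Y_I(b)+Y_J(T_Ib)$, and so
$$Z_{I\cup J}(b)=Z_I(b)+Z_J(T_Ib)+\big[H_J(T_Ib)-\mathbb EH_J(T_Ib)\big].\tag{10}$$

Let $|I|=n\ge m$, and choose $l$ with $m\le n/2^l<2m$. Bisect $I$ as evenly as possible, $l$ times in succession; compare the dyadic argument of [PU]. This gives $q=2^l$ intervals $I_i$ with lengths in $[m,2m]$. Applying (10) at every bisection gives
$$Z_I(b)=\sum_{i=1}^qZ_{I_i}(b_{i-1})+\mathcal R,\tag{11}$$
with $b_i$ as in (3). The terms of the sum are martingale differences.

At stage $s=0,\dots,l-1$ we create $2^s$ bracketed terms. These also form a martingale difference sequence, and by (H) each is bounded by $C(n/2^s)^\alpha$. For every fixed $p\ge2$, Burkholder's inequality gives
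$$\|\mathcal R\|_p\le C\sum_{s<l}2^{s/2}(n/2^s)^\alpha\le C'\sqrt n\,m^{\alpha-1/2},\tag{12}$$
where $C'$ does not depend on $m$ or $n$.

*Step 2: uniform integrability.* Take $m=1$. By (A1) and (UI), the differences in (11) have uniformly integrable squares. Truncate them at level $t$ and subtract the conditional means. This splits the martingale into two parts. One has $L^4$ norm at most $Ct\sqrt n$. The other has $L^2$ norm at most $\varepsilon(t)\sqrt n$, where $\varepsilon(t)\to0$ as $t\to\infty$.

Together with (12) for $p=4$, this shows that the variables $Z_I(b)^2/|I|$ are uniformly integrable over all $\omega$, $I$ and $b$. In particular, $\operatorname{Var}\varphi(T_n)\le Cn$. Under (M$_p$) with $p>2$, the same decomposition and Burkholder's inequality give $\|Z_I(b)\|_p\le C\sqrt{|I|}$.

*Step 3: the lower bound.* Let $(m,r)$ be a spreading pair. For $|J|\ge m$ we have $\mathbb P(|Z_J(b)|>r/2)\ge1/4$, so $\|Z_J(b)\|_2\ge r/4$ for every $b$. In (11) the martingale differences are orthogonal and $q\ge n/(2m)$. Hence, for all $n\ge m$,
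$$\|Z_{(0,n]}(\mathrm{Id})\|_2\ge\sqrt{\frac nm}\Big(\frac r{4\sqrt2}-C'm^\alpha\Big).$$
Proposition 8 with $\beta=\alpha$ supplies a spreading pair for which the last factor is positive.

*Step 4: normal approximation.* Put $\delta_n=n^{-1/2}\sup_{\omega,b,|I|\le n}\|\Delta(T_I,b)\|_2$. By Lemma 3(iii), $\delta_n\to0$. Choose integers $q=q_n\to\infty$ with $q\le\sqrt n$ and $q\delta_n\to0$.

Split $(0,n]$ into $q$ nearly equal intervals $I_i$, and put $\xi_i=Z_{I_i}(\mathrm{Id})$. These variables are independent and centred. By (3),
$$\Big\|Z_{(0,n]}(\mathrm{Id})-\sum_i\xi_i\Big\|_2\le q\delta_n\sqrt n=o(\sqrt n).\tag{13}$$
By Step 3, $\sum_i\mathbb E\xi_i^2\sim\operatorname{Var}\varphi(T_n)$. By Step 2, the variables $q\xi_i^2/n$ are uniformly integrable, which gives Lindeberg's condition. The CLT follows. The argument allows $\omega$ to vary with $n$, so the convergence is uniform.

For the rate, assume (M$_p$) with $2<p\le3$. Put $\zeta=(p-2)/(4p)$ and $q=\lceil n^\zeta\rceil$. By Lemma 3(ii), the error in (13) is $O(n^{1/2-\zeta})$ in $L^2$. By Chebyshev's inequality, this error and the change of normalization contribute $O(n^{-\zeta/2})$ to the Kolmogorov distance.

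The Berry–Esseen inequality [Pe, Chapter V] bounds the Kolmogorov distance for the standardized sum $\sum_i\xi_i$ by
$$C\,\frac{\sum_i\mathbb E|\xi_i|^p}{(\sum_i\mathbb E\xi_i^2)^{p/2}}=O(q^{1-p/2}).$$
The total is $O(n^{-\zeta(p-2)/2})$, as claimed. ∎

**Proof of Theorem A.** The function $\log\|\cdot\|$ is admissible by Lemma 2 and non-degenerate by Proposition 7(a). It satisfies (H) by Lemma 9. Apply Proposition 10, with $\min(p,3)$ in place of $p$ in case (a). The statements for vectors and entries follow from (2), because $|\langle u,T_nv\rangle|\le\|T_nv\|\le\|T_n\|$ and $\sigma_n\to\infty$ uniformly. ∎

## 6. Proof of Theorem C

For $1\le i<d$, the group $\wedge^iSL(d,\mathbb R)$ is connected and irreducible, hence strongly irreducible. It has rank one limits after rescaling. By Zariski density, the image of $K$ under $\wedge^i$ therefore satisfies (SI) and (P). This image is compact, and it inherits the moment conditions because $N(\wedge^ig)\le iN(g)$. Since $\gamma(\wedge^ig)=\log(s_i(g)/s_{i+1}(g))$, Theorem B gives part (i).

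For part (ii), note that every nonzero linear functional of $\mathbf X_n$ equals $\varphi(T_n)$ for some $\varphi$ of the form (4). Lemmas 2 and 9, applied to the exterior powers, show that $\varphi$ is admissible and satisfies (H). We now show that it is non-degenerate.

*Step 1: an exact identity.* Suppose that $\varphi$ is degenerate, and take $\omega$ from Lemma 6. Fix $n$. By part (i), along a return sequence there are $g_l\in S_{(n,n_l]}(\omega)$ all of whose gaps tend to infinity. Normalize their exterior powers and pass to a limit. This gives an element $(v_iu_i^\top)_{i\in\mathcal I}$ of $\Sigma_n$, where $u_i,v_i$ are decomposable unit $i$-vectors depending on $n$. By Lemma 6,
$$\Psi_n(g)=\sum_it_i\log|\langle u_i,(\wedge^ig)v_i\rangle|$$
is constant on the part of $S_{(0,n]}(\omega)$ where all its terms are finite.

*Step 2: differentiating the identity.* Take $k$ from Lemma 4 with $D=d^2$. By Lemma 1, for each $i$ the number of distinct lines $\mathbb R(\wedge^ib)v_i$, with $b\in S_{(0,n-k]}$, tends to infinity with $n$. By compactness and the pigeonhole principle, we can choose $b,b'\in S_{(0,n-k]}$ and unit vectors $y_i\in\mathbb R(\wedge^ib)v_i$ and $y_i'\in\mathbb R(\wedge^ib')v_i$ such that
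$$0<\varepsilon_n:=\max_i\|y_i'-y_i\|\longrightarrow0 .$$
Subtracting $\Psi_n(gb)$ from $\Psi_n(gb')$ shows that
$$\sum_it_i\log\left|\frac{\langle u_i,(\wedge^ig)y_i'\rangle}{\langle u_i,(\wedge^ig)y_i\rangle}\right|\tag{14}$$
is constant on the part of $S_{(n-k,n]}(\omega)$ where all these inner products are nonzero.

Pass to a subsequence along which $\theta^{n-k}\omega\to\omega'$, $u_i\to\bar u_i$, $y_i\to\bar y_i$ and $(y_i'-y_i)/\varepsilon_n\to z_i$. Then $z_i\perp\bar y_i$ for all $i$, and some $z_i$ is nonzero. Put
$$f_i(g)=\langle\bar u_i,(\wedge^ig)\bar y_i\rangle,\qquad e_i(g)=\langle\bar u_i,(\wedge^ig)z_i\rangle,\qquad f=\prod_if_i .$$
Every element of $S_{(0,k]}(\omega')$ is a limit of elements of $S_{(n-k,n]}(\omega)$. Divide (14) by $\varepsilon_n$ and pass to the limit. We find that $\sum_it_ie_i/f_i$ equals a constant $c$ on $S_{(0,k]}(\omega')\cap\{f\ne0\}$.

*Step 3: a contradiction.* The expression $f^2\big(\sum_it_ie_i/f_i-c\big)$ is a homogeneous polynomial of degree at most $d^2$. It vanishes on all of $S_{(0,k]}(\omega')$. By Lemma 4 it vanishes on a coset of $SL(d,\mathbb R)$, so by homogeneity it vanishes identically. Thus
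$$\sum_it_ie_i\prod_{j\ne i}f_j=cf .$$

The vectors $\bar u_i,\bar y_i$ are decomposable, so in suitable bases $f_i$ is an $i\times i$ minor. It is therefore irreducible of degree $i$, and the $f_i$ are pairwise coprime. Hence $f_i$ divides $e_i$. Comparing degrees gives $e_i=\lambda_if_i$ for a constant $\lambda_i$. Irreducibility of the representation $\wedge^i$ then gives $z_i=\lambda_i\bar y_i$. Since $z_i\perp\bar y_i$, every $z_i$ is zero, a contradiction.

*Step 4: conclusion.* Proposition 10 now applies to every nonzero linear functional of $\mathbf X_n$. In particular, $\mathbf C_n/n$ is uniformly bounded.

Consider any sequence $(n_l,\omega_l)$ with $n_l\to\infty$ along which $\mathbf C_{n_l}/n_l$ converges, say to $\mathbf C$. The lower bound in Proposition 10 shows that $\mathbf C$ is positive definite. By the Cramér–Wold theorem, $(\mathbf X_{n_l}-\mathbb E\mathbf X_{n_l})/\sqrt{n_l}$ converges in law to $\mathcal N(0,\mathbf C)$. Every sequence with $n_l\to\infty$ has such a subsequence, so the uniform lower bound and the uniform CLT both follow. ∎

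## 7. Limits of the results

The constants come from compactness and are not effective, whereas [AFGQ, BDQ] give explicit gap estimates for their noise models. The exponent $\kappa$ is not claimed to be optimal; for bounded contracting walks, [H1] gives the optimal rate. I do not know whether (SI), (U) and (UI) alone imply the conclusion of Theorem A.
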